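\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\partial_{\bar z}}
\DeclareMathOperator{\curl}{curl}

\title[A cascade of thresholds for chiral magnets]{A cascade of phase transitions and chiral magnetic minimizers of higher degree}
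\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the planar Landau--Lifshitz energy with Dzyaloshinskii--Moriya interaction, anisotropy and an external field, away from the Bogomol'nyi regime. We find the exact coupling up to which the energy is bounded below in each topological degree. Below this coupling there is an infinite sequence of further transitions: the minimal energy in degree $k\ge1$ equals $4\pi k$ precisely up to a threshold $r_k$, which we compute in closed form for all but finitely many $k$. For large $k$, a minimizer of degree $k$ appears as soon as $r_k$ is crossed. In particular, minimizers of arbitrarily high degree exist on the whole plane. The main tool is a sharp inequality between the Zeeman and anisotropy energies of a map of given degree.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the energy
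\begin{equation}\label{eq:E}
E_r[\bn]=D[\bn]+rH[\bn]+aV[\bn]+hZ[\bn]
\end{equation}
of a map $\bn:\R^2\to\Sp$, where
\begin{align*}
D[\bn]&\coloneqq\frac12\int_{\R^2}|\nabla\bn|^2dx, &
H[\bn]&\coloneqq\int_{\R^2}(\bn-\be_3)\cdot(\nabla\times\bn)\,dx,\\
V[\bn]&\coloneqq\frac12\int_{\R^2}(1-n_3)^2dx, &
Z[\bn]&\coloneqq\int_{\R^2}(1-n_3)\,dx .
\end{align*}
The coupling $r>0$ is variable, and the constants $a,h$ are fixed with
\begin{equation}\label{eq:range}
h>0,\qquad a+h>0 .
\end{equation}
The energy space is $\cM'\coloneqq\{\bn:\R^2\to\Sp\mid \bn-\be_3\in H^1(\R^2;\R^3)\}$ with the $H^1$ metric. It splits into the classes $\cM'_k\coloneqq\{Q=k\}$, $k\in\Z$, of the degree
\[
Q[\bn]\coloneqq\frac1{4\pi}\int_{\R^2}\bn\cdot\partial_1\bn\times\partial_2\bn\,dx .
\]
We are interested in the minimal energies $\cE_k(r)\coloneqq\inf_{\cM'_k}E_r$.

\medskip

In micromagnetics, $D$ is the exchange energy and $H$ is the Dzyaloshinskii--Moriya interaction. In terms of the anisotropy energy
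\[
A[\bn]\coloneqq Z[\bn]-V[\bn]=\frac12\int_{\R^2}(1-n_3^2)\,dx,
\]
the potential is $(a+h)Z-aA$. Thus \eqref{eq:range} covers easy-plane films above the saturation field ($a>0$), the pure Zeeman model ($a=0$), and easy-axis films in a positive field ($a<0$). The usual chiral skyrmion has degree $-1$. Simulations also show stable textures of many other degrees, such as skyrmion bags and walls carrying kinks \cite{RK,Kuchkin}.

\medskip

Our starting point is the work of Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} on the Bogomol'nyi regime $a=1$, $h=0$, in which the energy space is the larger set $\cM=\{D+V<\infty\}$. Extending \cite{DM,IS}, they prove that for $r\le1$ the minimal energy is $4\pi k$ if $k\ge0$ and $4\pi|k|(1-2r^2)$ if $k<0$, while for $r>1$ it is $-\infty$. They also prove that for $r<1$ minimizers exist only in degrees $0$ and $-1$. For $a=1$ and $h\neq0$ they treat the local stability of $\be_3$.

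Outside that regime most results concern degree $-1$. For $a=0$ and $r^2<h$, Melcher \cite{Mel} obtained minimizers of degree $-1$, together with the bound $E_r\ge4\pi Q$ for $Q\ge0$. Three recent papers identify the minimizer of degree $-1$ with the axisymmetric skyrmion by means of calibrations. Duan \cite{Duan} treats $a=0$ and $r\le\mu_{\rm cal}\sqrt h$, where $1<\mu_{\rm cal}<4/\pi$, and shows that $\cE_{-1}=-\infty$ for $r>4\sqrt h/\pi$. Li \cite{Li} treats $2a+h>0$ and $4r\sqrt{a+h}\le4a+3h$. Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} treat the zero-field case $a+h=0$ in the whole range in which the energy is bounded below. Minimizers of higher degree were found on bounded domains by Muratov, Simon and Slastikov \cite{MSS}. On the plane their existence is left open in \cite{DMSS}, and the only ones we know of are the explicit solutions at the single point $(a,h,r)=(1,0,1)$ and its rescalings \cite{BRS,IMRS}.

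\medskip

Our first theorem shows that for $h>0$ the threshold $r=1$ of \cite{IMRS} splits into infinitely many thresholds. Put
\begin{equation}\label{eq:rc}
r_\infty\coloneqq\sqrt{a+h},\qquad
r_c\coloneqq\frac4\pi\int_0^1\sqrt{a(1-y^2)+h}\,dy,\qquad
\eta\coloneqq\frac h{a+h}.
\end{equation}
Throughout, $C_0\ge8$ is the universal constant of Theorem \ref{thm:ineq} below.

\begin{theorem}\label{thm:energy}
Assume \eqref{eq:range}.
\begin{enumerate}
\item If $r\le r_c$, then $\cE_k(r)$ is finite for every $k\in\Z$, and $\cE_0(r)=0$. If $r>r_c$, then $\cE_k(r)=-\infty$ for every $k\in\Z$.
\item There are numbers $r_c>r_1\ge r_2\ge\dots>r_\infty$ such that, for every $k\ge1$,
\[
\cE_k(r)=4\pi k\quad(r\le r_k),\qquad \cE_k(r)<4\pi k\quad(r>r_k).
\]
\item If $k\ge\max\{5,1+C_0\eta\}$, then
\begin{equation}\label{eq:rk}
r_k=\sqrt{a+\frac{k}{k-1}\,h}.
\end{equation}
For every $k\ge2$, the right-hand side is an upper bound for $r_k$.
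\end{enumerate}
\end{theorem}

\begin{remark}[Two special cases]
For $a=1$, which is the perturbed model of \cite{IMRS}, we have
\[
r_c=\frac2\pi\Big(\sqrt h+(1+h)\arctan\frac1{\sqrt h}\Big).
\]
Formula \eqref{eq:rk} then holds for all $k\ge5$ as soon as $h\le4/C_0$. As $h\to0$, the numbers $r_c$, $r_k$ and $r_\infty$ all tend to $1$.

For $a=0$, the energy is bounded below in each degree if and only if $h\ge\pi^2r^2/16$. This is the classical field at which a straight domain wall has zero energy. Moreover, for $k\ge1+C_0$,
\[
D+rH+hZ\ge4\pi k\ \text{ on }\cM'_k
\quad\Longleftrightarrow\quad h\ge\Big(1-\frac1k\Big)r^2 .
\]
This is the sharp form of Melcher's bound in degree $k$.
\end{remark}

The second theorem says that the thresholds $r_k$ also govern the existence of minimizers.

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:range} and $0<r<r_c$.
\begin{enumerate}
\item The only minimizer of $E_r$ in $\cM'_0$ is $\be_3$. There is a degree $k\ge1$ such that $E_r$ has a minimizer in $\cM'_k$ if and only if $r>r_\infty$.
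\item If $k\ge1$ and $r<r_k$, then $E_r$ has no minimizer in $\cM'_k$. The same holds for $r=r_k$ if $k\ge\max\{5,1+C_0\eta\}$.
\item If $k\ge\max\{8,2+C_0\eta\}$ and $r_k<r\le r_{k-1}$, then $E_r$ has a minimizer in $\cM'_k$.
\end{enumerate}
\end{theorem}

The intervals in (3) are nonempty by \eqref{eq:rk}, and they cover a right neighbourhood of $r_\infty$. Hence, for $r$ slightly larger than $r_\infty$, the least positive degree that carries a minimizer is exactly
\[
2+\Big\lfloor\frac{h}{r^2-a-h}\Big\rfloor .
\]
Positive degree therefore enters through arbitrarily high degrees first.

\medskip

Formula \eqref{eq:rk} comes from an inequality that does not involve $a$ or $h$. Let
\begin{equation}\label{eq:B}
\cB_r\coloneqq D-4\pi Q+rH+r^2V .
\end{equation}
By the Bogomol'nyi factorization \cite{Mel,DM,BRS}, recalled in Section \ref{sec:prelim}, we have $\cB_r\ge0$.

\begin{theorem}\label{thm:ineq}
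There is a universal constant $C_0\ge8$ such that, for all $k\ge5$, $r>0$ and $\bn\in\cM'_k$,
\[
Z[\bn]<kA[\bn]+C_0r^{-2}\cB_r[\bn].
\]
The coefficient $k$ cannot be lowered, whatever the value of $C_0$.
\end{theorem}

For holomorphic maps, the inequality $Z\le kA$ follows by applying the isoperimetric inequality to the level sets of $n_3$. This is a classical device, used recently in \cite{NT,Kul} for instance. Here the maps are arbitrary, and the helicity produces an error of the unfavourable sign. We absorb it by applying the isoperimetric inequality to a displaced level curve, each point of which is moved in a direction determined by the magnetization.

\begin{remark}[What remains open]
Formula \eqref{eq:rk} is false for $k=2$, since $r_2<r_c\le\sqrt{a+2h}$ by Jensen's inequality in \eqref{eq:rcw} below. We do not know whether Theorem \ref{thm:ineq} holds for $k=3,4$, and we have not optimized $C_0$. For $k<0$ we determine when $\cE_k$ is finite, but not its value. In the ranges of \cite{Duan,Li}, the calibrations constructed there give $\cE_k=|k|\cE_{-1}$.
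\end{remark}

Section \ref{sec:prelim} collects the identities we need, and Section \ref{sec:ineq} proves Theorem \ref{thm:ineq}. Theorems \ref{thm:energy} and \ref{thm:exist} are proved in Sections \ref{sec:energy} and \ref{sec:exist}. Appendix \ref{sec:app} answers a question of \cite{IMRS} on the stability of $\be_3$ at $h=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the functionals}
Let $\cC$ be the set of smooth maps $\bn:\R^2\to\Sp$ that equal $\be_3$ outside a compact set. We use the following standard facts (see \cite[Section 2]{Mel}). The set $\cC$ is dense in $\cM'$, the functionals $D,H,V,Z,Q$ are continuous on $\cM'$, the degree is an integer, and
\begin{equation}\label{eq:BP}
D[\bn]\mp4\pi Q[\bn]=\frac12\int_{\R^2}|\partial_1\bn\pm\bn\times\partial_2\bn|^2dx .
\end{equation}
Placing maps of $\cC$ side by side gives the first inequality in
\begin{equation}\label{eq:sub}
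\cE_{j+l}\le\cE_j+\cE_l,\qquad \cE_k\le4\pi|k| .
\end{equation}
For the second it suffices to take $k=\pm1$. Truncated harmonic maps of degree $\pm1$ have $D$ arbitrarily close to $4\pi$ (see \cite[Lemma 3.1]{IMRS}), and shrinking them sends $H$, $V$ and $Z$ to zero.

It is convenient to subtract the degree, so we set
\[
F_r\coloneqq E_r-4\pi Q,\qquad f_k(r)\coloneqq\cE_k(r)-4\pi k,\qquad \delta\coloneqq r^2-r_\infty^2 .
\]
By \eqref{eq:B} and $Z=A+V$,
\begin{equation}\label{eq:F}
F_r=\cB_r+hA-\delta V=\cB_r+(h+\delta)A-\delta Z .
\end{equation}
Each $f_k$ is an infimum of affine functions of $r$, and hence is concave on $[0,\infty)$.

\subsection{Spherical and stereographic coordinates}
For a polar angle $\theta$ we abbreviate
\[
s=1-\cos\theta,\qquad S=\sin\theta,\qquad t=\cot\frac\theta2=\frac Ss .
\]
Then $S^2=s(2-s)$, $1+t^2=2/s$ and $dt/d\theta=-1/s$.

Let $\bn$ be smooth, and write $\bn=(\sin\Theta\cos\Phi,\sin\Theta\sin\Phi,\cos\Theta)$ with $\Theta\in[0,\pi]$. In pointwise formulae, functions of $\theta$ are evaluated at $\Theta$. Where $\bn\ne\pm\be_3$, define a positive orthonormal frame of $\R^2$ and four derivatives by
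\begin{gather*}
\bff_1=(\sin\Phi,-\cos\Phi),\qquad \bff_2=(\cos\Phi,\sin\Phi),\\
p_j=-\bff_j\cdot\nabla\Theta,\qquad q_j=S\,\bff_j\cdot\nabla\Phi\qquad(j=1,2).
\end{gather*}
On $\{\bn=\pm\be_3\}$ we have $\nabla\bn=0$ a.e., and there we put $\Phi=p_j=q_j=0$. A direct computation gives, almost everywhere,
\begin{equation}\label{eq:dens}
\begin{gathered}
|\nabla\bn|^2=p_1^2+p_2^2+q_1^2+q_2^2,\qquad
J\coloneqq\bn\cdot\partial_1\bn\times\partial_2\bn=p_2q_1-p_1q_2,\\
(\bn-\be_3)\cdot\nabla\times\bn=-s(p_1+q_2).
\end{gathered}
\end{equation}
Moreover, for a $C^1$ function $G$ of the polar angle,
\begin{equation}\label{eq:curl}
\curl\big(G(\Theta)\bff_2\big)=-G'p_1+\frac GS\,q_2\qquad\text{where }\bn\neq\pm\be_3.
\end{equation}
With $\nabla^\perp=(-\partial_2,\partial_1)$, let
\begin{equation}\label{eq:zeta}
\bz\coloneqq-\nabla\Theta-S\nabla^\perp\Phi-rs\,\bff_1=(p_1+q_2-rs)\bff_1+(p_2-q_1)\bff_2 .
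\end{equation}
Then \eqref{eq:dens} gives $\cB_r[\bn]=\frac12\int|\bz|^2dx$. By density, $\cB_r\ge0$ on $\cM'$.

As in \cite{BRS}, put $z=x_1+ix_2$ and $v=(n_1-in_2)/(1-n_3)=te^{-i\Phi}$. Viewing $\bz$ as a complex number, we have $\bz=se^{i\Phi}(2\dbar v+ir)$, so that
\begin{equation}\label{eq:Bv}
\frac12|\bz|^2=\frac{2|2\dbar v+ir|^2}{(1+|v|^2)^2}\qquad\text{where }\bn\ne\be_3 .
\end{equation}
With this convention, holomorphic maps $v$ have positive degree.

Finally, the degree formula states that for $\bn\in\cC$ and bounded Borel $g$,
\begin{equation}\label{eq:deg}
\int_{\R^2}g(\Theta)J\,dx=2\pi Q[\bn]\int_0^\pi g(\theta)\sin\theta\,d\theta .
\end{equation}

\section{A sharp inequality in positive degree}\label{sec:ineq}

We first exhibit the maps that show optimality in Theorem \ref{thm:ineq}. They belong to the family of Bogomol'nyi solutions found in \cite{BRS}.

\begin{lemma}\label{lem:test}
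Let $k\ge2$ and $r>0$. There are $A_k>0$ and maps $\bn_\eps\in\cM'_k$ with $\cB_r[\bn_\eps]=0$ such that
\[
\eps^{-2}A[\bn_\eps]\to A_k,\qquad \eps^{-2}Z[\bn_\eps]\to kA_k\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
Let $\bn_\eps$ correspond to $v_\eps(z)=(z/\eps)^k-\frac{ir}2\bar z$, where $0<r\eps\le1$. The function $v_\eps(\eps z)=z^k-\frac{ir\eps}2\bar z$ has modulus at least $|z|^k/2$ for $|z|\ge1$. Hence $\bn_\eps\in\cM'$, and its degree is that of $z^k$. By \eqref{eq:Bv}, $\cB_r[\bn_\eps]=0$. By dominated convergence, the two limits are the values of $A$ and $Z$ for $v=z^k$. For this map $s=2/(1+|x|^{2k})$, so $x\cdot\nabla s=-kS^2$. Therefore $Z=-\frac12\int x\cdot\nabla s\,dx=kA$.
\end{proof}

The dilation $\bn\mapsto\bn(\cdot/r)$ reduces the inequality to the case $r=1$. Until the last step of its proof, we fix $r=1$ and a map $\bn\in\cC$ of degree $k\ge5$. All constants in this section are universal.

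\subsection{Level curves}
For $0<\theta<\pi$ let $\Omega_\theta=\{\Theta>\theta\}$ and $\mu(\theta)=|\Omega_\theta|$. Since $\bn$ is onto, $\mu$ is positive, and it is bounded and nonincreasing. The layer-cake formula gives
\begin{equation}\label{eq:layer}
Z=\int_0^\pi S\mu\,d\theta,\qquad A=\int_0^\pi S\cos\theta\,\mu\,d\theta .
\end{equation}

By Sard's theorem, almost every $\theta$ is a regular value of $\Theta$. For such $\theta$, the set $\Gamma=\{\Theta=\theta\}$ is a finite union of smooth closed curves, which we orient as $\partial\Omega_\theta$. Let $p=|\nabla\Theta|$, and let $\nu=-\nabla\Theta/p$ be the outer normal. We parametrize each component as $x(\tau)$ with $d\tau=p\,d\mathcal H^1$. A dot denotes $d/d\tau$, so $p\dot x=\nu^\perp$. Define
\[
P=\int_\Gamma d\tau,\qquad m=\int_\Gamma|\dot x|^2d\tau,\qquad
M=\int_\Gamma\bff_2\cdot\dot x\,d\tau,\qquad b=\int_\Gamma\frac{|\bz|^2}{p^2}\,d\tau .
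\]
By the coarea formula,
\begin{equation}\label{eq:coarea}
-\mu'\ge m\quad\text{a.e.},\qquad \frac12\int_0^\pi b\,d\theta\le\cB_1 .
\end{equation}
On $\Omega_\theta$ we have $J\,dx=-d[(1+\cos\Theta)d\Phi]$, and the form in brackets is smooth there. Stokes' theorem and \eqref{eq:deg} thus give
\begin{equation}\label{eq:wind}
\int_\Gamma\dot\Phi\,d\tau=-2\pi k .
\end{equation}

We work with the dimensionless quantities
\[
X=\frac{kSm}{2\mu},\quad Y=\frac P{2\pi kS},\quad N=\frac{tM}\mu,\quad
\xi=\frac\mu{2\pi kt^2},\quad \beta=\sqrt{\frac b{2S\mu}},
\]
and with the error term
\[
\cR=\beta^2+s(N-1)^2 .
\]
The first lemma shows that $\cB_1$ controls this error.

\begin{lemma}\label{lem:hardy}
We have $\int_0^\pi S\mu\cR\,d\theta\le2\cB_1$.
\end{lemma}

\begin{proof}
Since $S\mu\beta^2=b/2$, the term $\beta^2$ contributes at most $\cB_1$. The field $t\bff_2=(n_1,n_2)/(1-n_3)$ is smooth on $\overline{\Omega_\theta}$, and its curl is $(p_1+q_2)/(1-n_3)$ by \eqref{eq:curl}. Stokes' theorem and \eqref{eq:zeta} give
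\[
tM-\mu=\int_{\Omega_\theta}\frac{\bz\cdot\bff_1}{1-n_3}\,dx,
\qquad\text{and hence}\qquad
\mu(N-1)^2\le\int_{\Omega_\theta}\frac{|\bz|^2}{(1-n_3)^2}\,dx .
\]
Multiply by $sS$ and integrate in $\theta$. Since $\int_0^\Theta sS\,d\theta=\frac12(1-n_3)^2$, Fubini's theorem bounds the result by $\cB_1$.
\end{proof}

\begin{lemma}\label{lem:curve}
For every regular value $\theta$ and every $u\ge0$,
\begin{equation}\label{eq:I}
|Y-1-N\xi|\le t\beta\sqrt{2\xi Y},
\end{equation}
and
\begin{multline}\label{eq:II}
\frac1Y\Big(1+uN-\frac{u^2}{2\xi}\Big)\le(1+u)^2X+u(1+u)\big(2t\beta\sqrt{kX}-kN\big)\\
+ku^2\Big(\sqrt{\frac Y{2\xi}}+t\beta\Big)^2 .
\end{multline}
\end{lemma}

\begin{proof}
Let $\sigma=\bz\cdot\nu/p$ on $\Gamma$. Then $\int_\Gamma\sigma^2d\tau\le b$, and \eqref{eq:zeta} gives
\begin{equation}\label{eq:sigma}
\sigma=1+S\dot\Phi-s\,\bff_2\cdot\dot x .
\end{equation}
Integrating and using \eqref{eq:wind}, we obtain $|P-2\pi kS-sM|\le\sqrt{bP}$. Division by $2\pi kS$ gives \eqref{eq:I}.

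Now consider the displaced closed curves $\tilde x=x+ut\,\bff_1$. Since $\dot\bff_1=\dot\Phi\,\bff_2$, their total signed area is
\[
\frac12\int_\Gamma\det(\tilde x,\dot{\tilde x})\,d\tau=\mu+utM-\pi ku^2t^2 ,
\]
again by \eqref{eq:wind}. By \eqref{eq:sigma}, their velocity is
\[
\dot{\tilde x}=\dot x+u(\bff_2\cdot\dot x)\bff_2+\frac us(\sigma-1)\bff_2 .
\]
The isoperimetric inequality $4\pi|\text{signed area}|\le(\text{length})^2$ holds for every closed $C^1$ curve, simple or not \cite[Section 1]{Oss}. We sum it over the components and apply the Cauchy--Schwarz inequality to get
\begin{align*}
\frac{4\pi}P\big(\mu+utM-\pi ku^2t^2\big)&\le\int_\Gamma|\dot{\tilde x}|^2d\tau\\
&\le(1+u)^2m+\frac{2u(1+u)}s\big(\sqrt{mb}-M\big)+\frac{u^2}{s^2}\big(\sqrt P+\sqrt b\big)^2 .
\end{align*}
Multiplication by $kS/(2\mu)$ gives \eqref{eq:II}.
\end{proof}

\subsection{Estimates on a single level}

\begin{lemma}\label{lem:slice}
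There are $c_1\in(0,\frac14]$ and $C_1\ge1$ such that, for every regular value $\theta$,
\begin{align}
X-1+\frac{C_1}s\cR&\ge c_1\min\{\mu/t^2,1\},\label{eq:south}\\
X-1+\cR&\ge-\min\{\mu,1\}\qquad\text{if }t\ge1.\label{eq:north}
\end{align}
\end{lemma}

\begin{proof}
We start with \eqref{eq:south}. Note that $\cR/s\ge\frac12t^2\beta^2+(N-1)^2$. Let $\eps\in(0,\frac1{10}]$ be a constant to be fixed, and take $C_1\ge4/\eps^2$. The claim is immediate unless
\[
X\le2,\qquad t\beta\le\eps,\qquad |N-1|\le\eps,
\]
so we assume these three bounds. Then \eqref{eq:I} gives $|Y-1-\xi|\le\eps(2\xi+Y)$, and therefore $\frac12(1+\xi)\le Y\le2(1+\xi)$. We choose
\[
u=\frac\xi{2Y},\qquad\text{so that}\qquad\frac{\xi}{4(1+\xi)}\le u\le1 .
\]
Divide \eqref{eq:I} by $Y$ and use $2t\beta\sqrt u\le\eps u+t^2\beta^2/\eps$. This gives
\begin{equation}\label{eq:1/Y}
\Big|\frac1Y-(1-2u)\Big|\le3\eps u+\frac{t^2\beta^2}\eps .
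\end{equation}
With our choice of $u$, inequality \eqref{eq:II} reads
\[
\frac{1+uN}Y-\frac u{4Y^2}\le(1+u)^2X+u(1+u)\big(2t\beta\sqrt{kX}-kN\big)+ku\Big(\frac12+t\beta\sqrt u\Big)^2 .
\]
Insert \eqref{eq:1/Y} and the three assumed bounds, recalling that $1/Y\le2$ and $u\le1$. With a constant $C$ independent of $\eps$ and $k$, we obtain
\[
(1-2u)(1+u)-\frac u4(1-2u)^2\le(1+u)^2X-ku(1+u)+\frac{ku}4+C\Big(\eps ku+\frac{t^2\beta^2}\eps\Big).
\]
Equivalently,
\[
(1+u)^2(X-1)\ge u\Big[(k-3)(1+u)-\frac k4-\frac{(1-2u)^2}4\Big]-C\Big(\eps ku+\frac{t^2\beta^2}\eps\Big).
\]
The square bracket is at least $(3k-13)/4$, which is at least $k/10$ because $k\ge5$. Fix $\eps$ with $C\eps\le1/20$. Then
\[
X-1+\frac C\eps t^2\beta^2\ge\frac{ku}{80},\qquad
ku\ge\frac18\min\{k\xi,k\}\ge\frac1{16\pi}\min\{\mu/t^2,1\}.
\]
This proves \eqref{eq:south} once $C_1\ge2C/\eps$.

We turn to \eqref{eq:north}. Since $X\ge0$, we may assume $\mu\le1$. Taking $u=0$ in \eqref{eq:II} gives $X\ge1/Y$, so we may also assume $Y>1$. By \eqref{eq:I} and Young's inequality,
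\[
1-X\le1-\frac1Y\le\xi+|N-1|\xi+t\beta\sqrt{2\xi}\le\cR+\xi+\frac{\xi^2}{4s}+\frac{t^2\xi}2 .
\]
For $t\ge1$ we have $1/s\le t^2$ and $\xi\le t^2\xi=\mu/(2\pi k)\le1$. The last three terms therefore add up to at most $2t^2\xi\le\mu$.
\end{proof}

\subsection{Integration over the levels}
Estimate \eqref{eq:south} degenerates at the north pole. There we use \eqref{eq:north} instead, and we truncate $\mu$ so that the resulting loss is small.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $\mu_1=\mu(\pi/3)=|\{n_3<1/2\}|$ and $\bar\mu=\mu_1(t/\sqrt3)^{1/2}$, so that $\bar\mu(\pi/3)=\mu_1$. Define
\[
\mu_*=\min\{\mu,\bar\mu\}\ \text{ on }(0,\pi/3],\qquad \mu_*=\mu\ \text{ on }[\pi/3,\pi).
\]
This function is bounded and nonincreasing, and $\mu_1\le\mu_*\le\bar\mu$ on $(0,\pi/3]$. On that interval $k\cos\theta\ge1$. Hence \eqref{eq:layer} and an integration by parts give
\[
kA-Z\ge\int_0^\pi(k\cos\theta-1)S\mu_*\,d\theta\ge\int_0^\pi\Big(-\frac k2S^2\mu_*'-S\mu_*\Big)d\theta .
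\]
In the last step we dropped the singular part of $-d\mu_*$, which is nonnegative.

Set $\theta_0=c_1/256$ and $\Lambda=C_1/(1-\cos\theta_0)$. By Lemma \ref{lem:hardy},
\[
kA-Z+2\Lambda\cB_1\ge\int_0^\pi I\,d\theta,\qquad
I\coloneqq-\frac k2S^2\mu_*'-S\mu_*+\Lambda S\mu\cR .
\]
For almost every $\theta$, one of the following two cases occurs.
\begin{itemize}
\item $\mu_*=\mu$ and $\mu_*'=\mu'$. Then $I\ge S\mu(X-1+\Lambda\cR)$ by \eqref{eq:coarea}, and Lemma \ref{lem:slice} applies.
\item $\mu_*=\bar\mu$ and $\mu_*'=\bar\mu'=-\bar\mu/(2S)$. Then $I\ge(\frac k4-1)S\mu_*\ge\frac14S\mu_*$.
\end{itemize}
In both cases,
\[
I\ge c_1S\mu_*\min\{\mu_*/t^2,1\}\ \text{ if }\theta>\theta_0,\qquad
I\ge-S\mu_*\min\{\mu_*,1\}\ \text{ if }\theta<\theta_0 .
\]
Write $\omega=\min\{\mu_1,\mu_1^2\}$. On $(\pi/6,\pi/3)$ we have $t<4$, $S\ge1/2$ and $\mu_*\ge\mu_1$, so this interval contributes at least $c_1\omega/64$. On $(0,\theta_0)$ we have $\mu_*\min\{\mu_*,1\}\le t\omega$ and $St\le2$, so this interval contributes at least $-2\theta_0\omega=-c_1\omega/128$. Elsewhere $I\ge0$. With $C_0=2\Lambda\ge8$ we conclude that
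\begin{equation}\label{eq:rem}
kA-Z+C_0\cB_1\ge\frac{c_1}{128}\min\{\mu_1,\mu_1^2\},\qquad\mu_1=|\{n_3<1/2\}| .
\end{equation}

By density and Fatou's lemma, \eqref{eq:rem} extends to all $\bn\in\cM'_k$. This gives the strict inequality when $\mu_1>0$. If $\mu_1=0$, then $A\ge\frac34Z>0$ and it is immediate. The optimality of $k$ follows from Lemma \ref{lem:test}.
\end{proof}

\section{Minimal energy}\label{sec:energy}

We prove Theorem \ref{thm:energy} through three propositions. Write the potential density as $\frac12w^2$, where
\[
w=\sqrt{as^2+2hs},\qquad \frac12w^2=\frac{a+h}2s^2+\frac h2S^2\ge\min\{h,a+h\}\,s .
\]
The substitution $y=\cos(\theta/2)$ in \eqref{eq:rc} shows that
\begin{equation}\label{eq:rcw}
r_c=\frac1\pi\int_0^\pi w\,d\theta=\int_0^\pi\sqrt{a+\frac{2h}s}\;\frac{s\,d\theta}\pi>r_\infty .
\end{equation}

\subsection{Boundedness of the energy}
We use a weighted Jacobian and a divergence as null Lagrangians, as is done in \cite{Duan,DMSS,Li}. There they are fitted to the axisymmetric skyrmion. We fit them to the straight wall instead.

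\begin{proposition}\label{prop:lower}
There is $\gamma\in[-1,1]$ such that $E_{r_c}\ge4\pi\gamma Q$ on $\cM'$. Consequently, for $0<r\le r_c$,
\begin{equation}\label{eq:coercive}
E_r\ge4\pi\gamma\frac r{r_c}Q+\Big(1-\frac r{r_c}\Big)\big(D+\min\{h,a+h\}Z\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $G(\theta)=\int_0^\theta(2r_cS^2-w)$. By \eqref{eq:rcw}, $G(0)=G(\pi)=0$. We claim that $|G|\le wS$ on $[0,\pi]$.

As a function of $s\in[0,2]$, the function $w$ is nonnegative, and it is concave because $w_{ss}=-h^2/w^3$. Hence $w_s$, $w/s$ and $-w/(2-s)$ are all nonincreasing. Moreover,
\[
\frac d{d\theta}(wS-G)=S^2\Big(w_s+\frac ws-2r_c\Big),\qquad
\frac d{d\theta}(wS+G)=S^2\Big(w_s-\frac w{2-s}+2r_c\Big).
\]
Each derivative can thus change sign only from positive to negative. Both functions $wS\pm G$ vanish at $0$ and at $\pi$, so they are nonnegative. This proves the claim.

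Put $g=G/(wS)\in[-1,1]$, with $g=0$ at the poles, and let $\bn\in\cC$. The functions $G'$ and $G/S$ are bounded. Hence $(r_csS-G)\bff_2$ is a Lipschitz function of $\bn$ that vanishes at both poles, and its curl integrates to zero. Since $(sS)'=2S^2-s$, formula \eqref{eq:curl} shows that this curl equals
\[
(r_cs-w)p_1+(r_cs-gw)q_2\qquad\text{a.e.}
\]
Add it to the density of $E_{r_c}$ and subtract $gJ$. By \eqref{eq:dens},
\begin{multline*}
E_{r_c}[\bn]-\int_{\R^2}gJ\,dx\\
=\frac12\int_{\R^2}\Big[(p_1+gq_2-w)^2+(p_2-gq_1)^2+(1-g^2)(q_1^2+q_2^2)\Big]dx\ge0 .
\end{multline*}
By \eqref{eq:deg} and density, the first assertion holds with $\gamma=\frac12\int_0^\pi gS\,d\theta$. The second follows from $E_r=\frac r{r_c}E_{r_c}+(1-\frac r{r_c})E_0$.
\end{proof}

\subsection{Closed walls}
The next proposition uses a circular wall of large radius. For its second part we insert a small bubble, in the spirit of Brezis and Coron \cite{BC}. The resulting map resembles the walls with a kink studied numerically in \cite{Kuchkin}.

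\begin{proposition}\label{prop:wall}
If $r>r_c$, then $\cE_0(r)=-\infty$. Moreover, $\cE_1(r_c)<4\pi$.
\end{proposition}

\begin{proof}
Let $\vartheta:\R\to(0,2\pi)$ solve $\vartheta'=-w(\vartheta)$ with $\vartheta(0)=\pi$. Then $\vartheta(-y)=2\pi-\vartheta(y)$. Since $h>0$, the function $\vartheta$ and its derivative decay exponentially as $y\to\infty$. By a smooth cut-off, let $\vartheta_R$ equal $\vartheta$ for $|y|\le R/4$, equal $2\pi$ for $y\le-R/2$, and equal $0$ for $y\ge R/2$. Define
\[
\bn_R(x)=\Big(\sin\vartheta_R(|x|-R)\frac{x^\perp}{|x|},\ \cos\vartheta_R(|x|-R)\Big).
\]
This is a map in $\cC$ of degree $0$. With $w,s,S$ evaluated at $\vartheta(y)$, we find as $R\to\infty$ that
\begin{align*}
E_r[\bn_R]&=2\pi\int_\R\big[(w^2-rsw)(R+y)-rsS\big]dy+o(1)\\
&=2\pi R\int_0^{2\pi}(w-rs)\,d\theta+o(1)=4\pi^2(r_c-r)R+o(1).
\end{align*}
Here the terms $(w^2-rsw)y$ and $sS$ drop out because they are odd in $y$. This proves the first assertion.

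Now let $r=r_c$, so that $F_r[\bn_R]\to0$. On the closed unit disc, the translates $\bn_R(\cdot+(R,0))$ converge smoothly to the straight wall $\bn=(0,\sin\vartheta(x_1),\cos\vartheta(x_1))$. The wall solves the Euler--Lagrange equation of $E_r$, since $\nabla\times\bn$ is parallel to $\bn$ and $\vartheta''=w\,dw/d\theta$. Its stereographic coordinate is $v=-i\cot(\vartheta(x_1)/2)$. Thus $v(0)=0$ and $2\dbar v(0)=-ir_\infty$.

By \eqref{eq:F} and \eqref{eq:Bv}, the density of $F_r$ has the form $L(v,\dbar v)$. The function $L$ is smooth, and it is Lipschitz on $\C\times K$ for every bounded $K\subset\C$. Let $L_1,L_2\in\C\simeq\R^2$ be its gradients in the two arguments, evaluated along the wall. Then $L_2(0)=8i(r_c-r_\infty)$, and the Euler--Lagrange equation says that
\[
\int\big(L_1\cdot\varphi+L_2\cdot\dbar\varphi\big)dx=0
\]
for all smooth $\varphi$ supported in the unit disc. By mollification this also holds, in the sense of distributions, for $\varphi=i\chi/z$. Here $\chi$ is a cut-off function supported in the open unit disc and equal to $1$ near $0$. We have $\dbar\varphi=i\pi\delta_0+\psi$, where $\delta_0$ is the Dirac mass and $\psi=i\dbar\chi/z$ is smooth. Since $\varphi\in L^1$, dominated convergence gives
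\begin{align*}
\lim_{\eps\downarrow0}\frac1\eps\int\big[L(v+\eps\varphi,\dbar v+\eps\psi)-L(v,\dbar v)\big]dx
&=\int\big(L_1\cdot\varphi+L_2\cdot\psi\big)dx\\
&=-8\pi(r_c-r_\infty)<0 .
\end{align*}
Fix $\eps>0$ for which the integral on the left is negative. Add $\eps\varphi$ to the coordinate of $\bn_R(\cdot+(R,0))$ in the unit disc. The new map is smooth as a map into $\Sp$. It has degree $1$, because exactly one simple pole has been added. As $R\to\infty$, its energy $F_r$ tends to the negative integral just fixed. Hence $f_1(r_c)<0$.
\end{proof}

\subsection{Positive degree case}

\begin{proposition}\label{prop:rk}
Let $k\ge2$ and $\rho_k=\sqrt{a+kh/(k-1)}$. Then $f_k(r)<0$ for $r>\rho_k$. If $k\ge\max\{5,1+C_0\eta\}$, then $F_{\rho_k}[\bn]>0$ for every $\bn\in\cM'_k$.
\end{proposition}

\begin{proof}
The condition $r>\rho_k$ means $(k-1)\delta>h$. By \eqref{eq:F}, the maps of Lemma \ref{lem:test} then satisfy
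\[
\eps^{-2}F_r[\bn_\eps]\to\big(h-(k-1)\delta\big)A_k<0 .
\]
For $r=\rho_k$ we have $h+\delta=k\delta$. Hence \eqref{eq:F} and Theorem \ref{thm:ineq} give
\[
F_r=\cB_r+\delta(kA-Z)>\Big(1-\frac{C_0\delta}{r^2}\Big)\cB_r\ge0,
\]
because $\delta/r^2\le\eta/(k-1)\le1/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Part (1) follows from Propositions \ref{prop:lower} and \ref{prop:wall} together with \eqref{eq:sub}.

Let $k\ge1$. By \eqref{eq:sub} we have $f_{k+1}\le f_k\le0$. Thus $f_k(r)=0$ if and only if $F_r\ge0$ on $\cM'_k$. The set of such $r\ge0$ is closed and convex. It contains $[0,r_\infty]$ by \eqref{eq:F}, and it does not contain $r_c$ by Proposition \ref{prop:wall}. It is therefore an interval $[0,r_k]$ with $r_{k+1}\le r_k<r_c$.

Proposition \ref{prop:rk} now gives (3). In particular $r_k>r_\infty$ for all large $k$, and hence for all $k$ by monotonicity. This completes (2).
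\end{proof}

\section{Existence of minimizers}\label{sec:exist}

\subsection{Splitting of minimizing sequences}
The following lemma is a form of the concentration-compactness argument of \cite{Lions,LY,Mel}.

\begin{lemma}\label{lem:split}
Let $0<r<r_c$, and suppose that $f_k(r)<0$. Then there is $j\ne0$ such that $E_r$ has a minimizer in $\cM'_j$ and $f_k(r)=f_j(r)+f_{k-j}(r)$.
\end{lemma}

\begin{proof}
Let $\bn_i\in\cC$ be a minimizing sequence of degree $k$. By \eqref{eq:coercive}, $\bn_i-\be_3$ is bounded in $H^1$. By \eqref{eq:BP} and \eqref{eq:dens},
\[
F_r[\bn_i]\ge rH[\bn_i]\ge-C\|\bn_i-\be_3\|_{L^4}^2\|\nabla\bn_i\|_{L^2}.
\]
Since $f_k<0$, the $L^4$ norms stay away from zero. Summing Ladyzhenskaya's inequality over unit squares $K$ gives $\|\phi\|_{L^4}^4\le C\sup_K\|\phi\|_{L^2(K)}^2\|\phi\|_{H^1}^2$. After translating and passing to a subsequence, we may thus assume that $\bn_i-\be_3\rightharpoonup\bn-\be_3$ in $H^1$, where $\bn\in\cM'$ and $\bn\not\equiv\be_3$. Put $j=Q[\bn]$.

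Fix a small $\eps>0$, and choose $R\ge2$ with $\|\bn-\be_3\|_{H^1(\{|x|>R\})}^2\le\eps$. By Fubini's theorem there are radii $\varrho_i\in[R,R+C/\eps]$ with
\[
\|\bn_i-\be_3\|^2_{H^1(\partial B_{\varrho_i})}\le\eps .
\]
In particular $|\bn_i-\be_3|\le C\sqrt\eps$ on these circles. Let $\bn_i^{\rm in}$ equal $\bn_i$ inside $B_{\varrho_i}$, and let $\bn_i^{\rm out}$ equal $\bn_i$ outside it. Extend each map across the circle by interpolating linearly to $\be_3$ over an annulus of width one and normalizing, and by $\be_3$ beyond that annulus. On the annuli, the squared $H^1$ distance to $\be_3$ is at most $C\eps$. Hence
\[
E_r[\bn_i]\ge E_r[\bn_i^{\rm in}]+E_r[\bn_i^{\rm out}]-C\eps,\qquad
Q[\bn_i^{\rm in}]+Q[\bn_i^{\rm out}]=k .
\]
The second relation is exact because its error is an integer of size $O(\eps)$.

Along a subsequence, the radii $\varrho_i$ converge, the degree $Q[\bn_i^{\rm in}]=j'$ is constant, and $\bn_i^{\rm in}$ converges weakly to some $\tilde\bn$. By construction $\|\tilde\bn-\bn\|^2_{H^1}\le C\eps$. Therefore $Q[\tilde\bn]=j$ for small $\eps$, and $E_r[\tilde\bn]\to E_r[\bn]$ as $\eps\to0$.

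The maps $\bn_i^{\rm in}$ equal $\be_3$ outside a fixed ball, so $H$, $V$ and $Z$ converge along this sequence. Both functionals in \eqref{eq:BP} are weakly lower semicontinuous, which gives
\[
\liminf_{i\to\infty}D[\bn_i^{\rm in}]\ge D[\tilde\bn]+4\pi|j-j'| .
\]
Using \eqref{eq:sub}, we arrive at
\[
\cE_k\ge E_r[\tilde\bn]+4\pi|j-j'|+\cE_{k-j'}-C\eps\ge E_r[\tilde\bn]+\cE_{k-j}-C\eps .
\]
Letting $\eps\to0$ yields $\cE_k\ge E_r[\bn]+\cE_{k-j}\ge\cE_j+\cE_{k-j}\ge\cE_k$. Equality holds throughout, so $\bn$ is a minimizer in $\cM'_j$. Finally $j\ne0$, since \eqref{eq:coercive} shows that $E_r>0=\cE_0$ on $\cM'_0\setminus\{\be_3\}$.
\end{proof}

\subsection{Exclusion of negative degrees}
A minimizing sequence might lower its energy by emitting a piece of negative degree. The next lemma compares the cost of this with the gain. Put $\lambda=4\pi(1-\gamma)$. Then $0<\lambda\le8\pi$, where positivity follows from $-\lambda\le f_1(r_c)<0$.

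\begin{lemma}\label{lem:bounds}
Let $0<r\le r_c$ and $j\ge1$. Then
\[
f_{-j}(r)\ge\lambda j,\qquad
f_j(r)\ge-\lambda j\,\frac{\max\{r-r_j,0\}}{r_c-r_j}\ge-\lambda j\,\frac r{r_c}.
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:lower} gives $f_{-j}(r_c)\ge\lambda j$ and $f_j(r_c)\ge-\lambda j$. We also have $f_{-j}(0)\ge8\pi j\ge\lambda j$ by \eqref{eq:BP}, and $f_j=0$ on $[0,r_j]$. Both claims now follow from concavity in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We begin with (2). Let $k\ge1$ and $r<r_k$, and suppose that $\bn\in\cM'_k$ is a minimizer. Then $F_r[\bn]=0$. Since $D[\bn]\ge4\pi k$ and the potential energy is positive, this forces $H[\bn]<0$. Thus $F_{r_k}[\bn]<0$, contrary to the definition of $r_k$. The statement for $r=r_k$ is contained in Proposition \ref{prop:rk}.

Next we prove (1). Uniqueness in degree $0$ follows from \eqref{eq:coercive}, and nonexistence for $r\le r_\infty$ follows from (2). Let $r_\infty<r<r_c$. Since $r_k\to r_\infty$, there is $k\ge1$ with $f_k(r)<0$. Suppose that no positive degree carries a minimizer. Then the degree $j$ in Lemma \ref{lem:split} is negative, and Lemma \ref{lem:bounds} gives
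\[
f_{k+|j|}=f_k-f_j\le f_k-\lambda|j|<0 .
\]
Repeating this step, we find arbitrarily large $l$ with $f_{k+l}\le-\lambda l$. This contradicts the bound $f_{k+l}\ge-\lambda(k+l)r/r_c$.

It remains to prove (3). The hypothesis implies that $k\ge8\max\{1,\eta\}$, and that
\[
r_j=r_\infty\sqrt{1+\eta/(j-1)}\qquad\text{for all }j\ge k-1 .
\]
By \eqref{eq:rc}, $r_c/r_\infty=\frac4\pi\int_0^1\sqrt{1-y^2+\eta y^2}\,dy$. This is a concave increasing function of $\eta$, equal to $1$ at $\eta=0$ and to $4/\pi>5/4$ at $\eta=1$. Hence
\[
\frac{r_c}{r_\infty}\ge1+\frac14\min\{\eta,1\}\ge1+\frac{2\eta}k .
\]
Let $j>k$. Since $r_j/r_\infty\le1+\eta/(2k)$, we obtain $r_c-r_j\ge3r_\infty\eta/(2k)$. On the other hand, $r\le r_{k-1}$ gives
\[
j(r-r_j)\le\frac{r_\infty\eta}2\cdot\frac j{j-1}\cdot\frac{j-k+1}{k-2}
\le r_\infty\eta\,\frac{k+1}{k(k-2)}\,(j-k)\le\frac{3r_\infty\eta}{2k}(j-k).
\]
Lemma \ref{lem:bounds} therefore yields $f_j(r)\ge-\lambda(j-k)$ and $f_{k-j}(r)\ge\lambda(j-k)$. Thus
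\begin{equation}\label{eq:nosplit}
f_j(r)+f_{k-j}(r)\ge0
\end{equation}
for all $j>k$, and by symmetry for all $j<0$. For $1\le j\le k-1$ both terms in \eqref{eq:nosplit} vanish, because $r\le r_{k-1}$. As $r>r_k$, we have $f_k(r)<0$. The degree $j\neq0$ given by Lemma \ref{lem:split} must then equal $k$, and so $E_r$ has a minimizer in $\cM'_k$.
\end{proof}

\appendix

\section{The homogeneous state in the Bogomol'nyi regime}\label{sec:app}

Let $a=1$ and $h=0$. In \cite{IMRS} it is shown that $\be_3$ is stable under $L^2$-small perturbations for every $r$. Stability with respect to the natural metric of $\cM$,
\[
d_\cM(\bn,\bn')=\|\bn-\bn'\|_{L^4}+\|\nabla(\bn-\bn')\|_{L^2},
\]
is left open there. It can be decided with the explicit solutions of \cite{BRS} that appear in \cite[Appendix A]{IMRS}.

\begin{proposition}
The map $\be_3$ is a local minimizer of $D+rH+V$ in $(\cM,d_\cM)$ if and only if $r\le1$.
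\end{proposition}

\begin{proof}
For $r\le1$ the energy is nonnegative on the open set $\{Q=0\}$, by \cite[Theorem 1.1]{IMRS}. Let $r>1$, and let $\bn_\ell$ correspond to $v=-\frac i2(\bar z+\ell^2/z)$. Then $1/v=\ell^{-1}\phi(z/\ell)$, where $\phi(z)=2iz/(1+|z|^2)$. Since $\phi\in L^4$ and $\nabla\phi\in L^2$,
\[
d_\cM(\bn_\ell,\be_3)\le C(\ell^{-1/2}+\ell^{-1})\to0\qquad(\ell\to\infty).
\]
In particular $Q[\bn_\ell]=0$ for large $\ell$. By \eqref{eq:Bv} we have $\cB_1[\bn_\ell]=0$, that is, $H[\bn_\ell]=-(D+V)[\bn_\ell]$. The energy of $\bn_\ell$ is therefore $(1-r)(D+V)[\bn_\ell]<0$.
\end{proof}

\end{document}
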